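\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}\newcommand{\ga}{\mathfrak a}\newcommand{\gt}{\mathfrak t}
\newcommand{\gz}{\mathfrak z}\newcommand{\gn}{\mathfrak n}\newcommand{\gl}{\mathfrak l}
\newcommand{\Ca}{\mathcal C}\newcommand{\Ss}{\mathcal S}\newcommand{\Ec}{\mathcal E}
\newcommand{\Oc}{\mathcal O}\newcommand{\Mc}{\mathcal M}\newcommand{\Tc}{\mathcal T}
\newcommand{\Uv}{\mathsf U}\newcommand{\V}{\mathsf V}\newcommand{\X}{\mathsf X}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\rank}{rank}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Og}{\mathrm O}

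\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[The resonances of the Casimir and Capelli operators]{The resonances of the Casimir and Capelli operators for reductive groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected real reductive group of arbitrary rank. We determine the singularities, on every sheet, of the continued resolvent of the Casimir operator on $L^2(G)$. Crossing the continuous spectrum transforms Harish-Chandra's Plancherel formula by an explicit involution: each discrete series character of each Levi subgroup is replaced, up to sign, by the coherent continuation of the discrete series of the opposite Weyl chamber. Hence the resonances lie exactly over the eigenvalues of the discrete series. On the second sheet their residues are Euler characteristics of positive line bundles on flag domains. We deduce the resonances and the resonance representations for the homogeneous vector bundles over $G/K$ and for the Capelli operators of all dual pairs in the stable range.
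\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bound state of a Schr\"odinger operator decays at infinity and gives a pole of the resolvent. A resonant state grows, and its pole becomes visible only after the resolvent has been continued through the spectrum. For the Casimir operator of a real reductive group $G$ the bound states are well understood: they are Harish-Chandra's discrete series. The purpose of this paper is to find the resonant states.

The question was first studied for the Laplacian of the Riemannian symmetric space $G/K$. In rank one the resonances and the representations of $G$ carried by the residues are known for functions \cite{MW00,HP09} and for vector bundles \cite{Rob20,Rob22}. In higher rank, Mazzeo and Vasy \cite{MV05} and Strohmaier \cite{Str05} continued the resolvent through the spectrum up to a half-line, where the resonances are to be sought. Hilgert, Pasquale and Przebinda found them for most spaces of rank two \cite{HPP16,HPP17a,HPP17b}, by residue computations adapted to each root system.

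Bramati, Pasquale and Przebinda \cite{BPP22} proposed to study the Casimir operator in other unitary representations. For a member of a dual pair acting in the Weil representation it becomes a Capelli operator. They treated the pairs $(\Og_{1,1},\Sp_2(\R))$ and $(\Sp_2(\R),\Og_{p,p})$, the latter by a reduction to the Plancherel formula of $\SL_2(\R)$. The regular representation of $\SL_2(\R)$ was considered in \cite{Rob23}, and the pseudo-Riemannian hyperbolic spaces in \cite{FS23}. All these cases have rank one. In general the Plancherel formula has many series, each with a density singular along infinitely many hyperplanes. The iterated residues then have to be added up and recognized as characters.

We shall see that the sum has a simple closed form. Let $\Ca$ be the Casimir element and set $\Ca^+=-\Ca-|\rho|^2$. In place of the usual variable $z$ we use $x=-z^2$. By the Plancherel formula, the kernel of $(\Ca^++x)^{-1}$ is the invariant distribution
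\begin{equation}\label{intro1}
R(x)=\sum_{MA}\sum_{\xi}\int_{i\ga^*}
\frac{\Theta(\Psi_\xi,\xi,\nu)}{x-|\lambda_\xi|^2-\inner\nu\nu}\,\mu(\xi,\nu)\,d\nu
\qquad(\Im x>0).
\end{equation}
Here $MA$ runs over the cuspidal Levi subgroups and $\xi$ labels a discrete series of $M$, with Harish-Chandra parameter $\lambda_\xi$ and positive system $\Psi_\xi$. Up to sign, $\Theta(\Psi_\xi,\xi,\nu)$ is the induced character. Coherent continuation defines $\Theta(\Psi,\xi,\nu)$ for every other positive system $\Psi$ as a virtual character, usually not tempered. Our main result, Theorem \ref{main}, says that the continuation of $R(x)$ across the negative axis is
\begin{equation}\label{intro2}
\sum_{MA}(-1)^{\dim A}\sum_{|\lambda_\xi|<r}\int_{i\ga^*}
\frac{\Theta(-\Psi_\xi,\xi,\nu)}{x-|\lambda_\xi|^2-\inner\nu\nu}\,\mu(\xi,\nu)\,d\nu
\qquad(\Im x<0),
\end{equation}
up to a function holomorphic on $\C\setminus[r^2,\infty)$, for every $r>0$. The Plancherel density is unchanged, and all the residues are absorbed by the reversal of $\Psi_\xi$. The theorem gives a similar formula on every other sheet. There is no restriction on the rank, and $G$ need not be linear. It has the following consequences.
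\begin{enumerate}
\item On every sheet the singular points are among the thresholds $|\lambda_\xi|^2$. The poles are simple and lie exactly at the numbers $|\lambda|^2$, where $\lambda$ is the parameter of a discrete series $\pi_\lambda$ of $G$. In particular there are poles if and only if $\rank G=\rank K$ (Theorem \ref{resonances}).
\item On the second sheet, $\pi_\lambda$ contributes to the residue its formal degree times the character of
\[
(-1)^{\frac12\dim G/K}\sum_j(-1)^jH^j(G/T,\mathcal L_{\lambda-\rho}),
\]
where $G/T$ has the complex structure that makes $\lambda$ positive (Proposition \ref{dolbeault}). Schmid's theorem realizes the bound states in the cohomology of negative line bundles. The resonant states come from the positive ones.
\item The same characters give the resonances and resonance representations of every homogeneous vector bundle over $G/K$ (Corollary \ref{bundles}) and of the Capelli operator of every dual pair in the stable range (Theorem \ref{capelli}).
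\end{enumerate}

No iterated residue is evaluated in the proof. Multiplying a test function by a normalized finite-dimensional character does not change its value at the identity, but it translates all the parameters in the Plancherel formula. This yields a version of that formula whose contours lie deep inside the Weyl chambers. Such contours can be rotated through the angle $\pi$ without meeting any singular hyperplane near the origin, and they arrive in the opposite chambers. Rotating contours is a form of the complex scaling used in \cite{MV05}. Our bookkeeping of residues follows the method of Langlands, as developed in \cite{Art83,HO97,BS00}.

The paper is arranged as follows. Section \ref{sec:chains} contains the analysis, which takes place in a Euclidean space. In section \ref{sec:characters} we recall the Plancherel formula and introduce an involution on characters, whose construction is given in Appendix \ref{appendix}. The translated Plancherel formula is proved in section \ref{sec:shift} and the main theorem in section \ref{sec:resonances}. Sections \ref{sec:representations} and \ref{sec:pairs} treat the residue representations and the dual pairs.

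\section{Resolvents of residue chains}\label{sec:chains}

\subsection{Chains}
Let $E$ be a Euclidean space. We extend its inner product bilinearly to $E_\C$ and write $\lambda^2=\inner\lambda\lambda$. The tube of radius $c$ is $\mathsf T_c=\{\lambda:|\Re\lambda|\le c\}$. A flat is an affine subspace $L=c_L+V_L$ of $E$, where $V_L$ is a linear subspace and $c_L\perp V_L$. We set $L_\C=L+iV_L$. Given $r>0$, we call $L$ \emph{far} (or $r$-far) if $|c_L|\ge r$, and \emph{near} otherwise. A flat contained in a far flat is far. We write $\Oc_r$ for the space of holomorphic functions on $\C\setminus[r^2,\infty)$.

Let $\Mc(L)$ be the space of meromorphic functions $\phi$ on $L_\C$ with the following property. There is a locally finite family of affine hyperplanes of $L$, called singular, and for each tube there is a product $q$ of real affine functions defining singular hyperplanes, such that $q\phi$ is holomorphic and rapidly decreasing on that tube. A point of $L$ on no singular hyperplane is called regular. An elementary chain carried by $L$ is a functional
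\[
p\longmapsto\int_{\eta+iV_L}(\partial p)(\lambda)\,\phi(\lambda)\,d\lambda ,
\]
where $\phi\in\Mc(L)$, the base point $\eta\in L$ is regular, and $\partial\in S(V_L^\perp)$ is a differential operator normal to $L$. The constant holomorphic form $d\lambda$ restricts to the Lebesgue measure on $\eta+iV_L$. If $L$ is a point, the integral is an evaluation. The argument $p$ is holomorphic and polynomially bounded on a sufficiently large tube. A \emph{chain} is a finite sum of elementary chains. It is far if it can be written using only far flats.

When $\eta$ crosses a single singular hyperplane $L'$, the integral changes by a residue, which by the Leibniz rule is a chain carried by $L'$. We may therefore move the base points, beginning with the flats of largest dimension, and bring any chain to a \emph{reduced form}
\begin{equation}\label{reduced}
Z(p)=\sum_L\sum_\partial\int_{\eta_L+iV_L}(\partial p)\,\phi_{L,\partial}\,d\lambda .
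\end{equation}
Here there is one base point $\eta_L$ for each flat, the segment $(c_L,\eta_L]$ consists of regular points, and $\partial$ runs over the monomials in an orthonormal basis of $V_L^\perp$.

Let $\mathcal X$ be the span of the products of polynomials and exponentials $e^{\inner\lambda Y}$, $Y\in E$.

\begin{lem}\label{unique}
If the chain \eqref{reduced} agrees on $\mathcal X$ with a far chain, then $\phi_{L,\partial}=0$ for every near flat $L$. In particular $Z$ is far.
\end{lem}
\begin{proof}
Otherwise choose a maximal near flat $L$ carrying a non-zero term, and a monomial $\partial^k$ of largest order with $\phi_{L,\partial^k}\ne0$. No other flat carrying a non-zero term of either chain contains $L$. So there is a polynomial $p_0$ that vanishes to high order on all these flats and is not zero on $L$. Let $y^k$ be the monomial dual to $\partial^k$ in the normal coordinates vanishing on $L$. Testing with $p_0y^ke^{\inner\lambda Y}$ gives
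\[
\int_{\eta_L+iV_L}e^{\inner\lambda Y}p_0(\lambda)\phi_{L,\partial^k}(\lambda)\,d\lambda=0\qquad(Y\in V_L).
\]
The Fourier transform is injective, so $\phi_{L,\partial^k}=0$, a contradiction.
\end{proof}

\subsection{Rotating the contours}
The resolvent of a chain $Z$ is
\[
R_Z(x)=Z\big((x-\lambda^2)^{-1}\big)\qquad(\Re x\gg0).
\]
To continue it we use the following contours in a Euclidean space $V$ of dimension $n$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $\eta\in V$, $\theta\in\R$ and $b>|\eta|$ let
\[
\Gamma(\eta,\theta,b):\quad V\ni y\longmapsto\nu=e^{i\theta\chi(|y|/b)}(\eta+iy).
\]
This contour lies in $\mathsf T_{4b}$. Its inner part is given by $|y|\le2b$ and its outer part by $|y|\ge2b$. Let $s\in\C$, $|s|<b$. On the outer part $|\nu^2|\ge3b^2$, so $|s^2-\nu^2|\ge2b^2$. The square roots of $(\eta+iy)^2$ have real parts in $[-|\eta|,|\eta|]$. Hence on the inner part
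\begin{equation}\label{quadric}
|s^2-\nu^2|\ge\big(\Re(e^{-i\theta}s)-|\eta|\big)^2\qquad\text{if }\Re(e^{-i\theta}s)>|\eta|.
\end{equation}
Finally, for a unit vector $u\in V$ and $k\in\R$, multiplication by $e^{-i\theta'}$ shows that
\begin{equation}\label{hyperplane}
|\inner\nu u-k|\ge|\inner\eta u-k\cos\theta'|,\qquad\theta'=\theta\chi(|y|/b).
\end{equation}
For $\phi\in\Mc(V)$ put
\[
J(s;\eta,\theta,b)=\int_{\Gamma(\eta,\theta,b)}\frac{\phi(\nu)\,d\nu}{s^2-\nu^2}.
\]
We use this only when $|s|<b$, $\Re(e^{-i\theta}s)>|\eta|$, and the contour avoids the complexified singular hyperplanes. There $J$ is holomorphic in $s$. By Stokes' theorem it is locally constant in $(\eta,\theta,b)$.

\begin{lem}\label{continuation}
For every chain $Z$ the function $R_Z$ extends holomorphically to the upper and to the lower half-plane. These two functions extend further to holomorphic functions $R_Z^+$ and $R_Z^-$, respectively, on $\C\setminus[0,\infty)$. If $Z$ is $r$-far, then $R_Z^\pm\in\Oc_r$.
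\end{lem}
\begin{proof}
Use a reduced form. At $\lambda=c_L+\nu\in L_\C$, a normal derivative of $(x-\lambda^2)^{-1}$ is a combination, with constant coefficients, of $x$-derivatives of $(x-|c_L|^2-\nu^2)^{-1}$. So $R_Z$ is a combination of derivatives of functions $I(x-|c_L|^2)$, where
\[
I(x)=\int_{\epsilon+iV}\frac{\phi(\nu)\,d\nu}{x-\nu^2},\qquad\phi\in\Mc(V),
\]
and $(0,\epsilon]$ consists of regular points. It suffices to construct $I^\pm$ on $\C\setminus[0,\infty)$.

Let $|\arg s|<\pi$. Choose $b>|s|$, then $\theta$ with $|\theta|<\pi/2$ and $|\theta-\arg s|<\pi/2$, and then $\eta=t\epsilon$ with $t>0$ small. By \eqref{hyperplane} the contour avoids the singular hyperplanes, both those with $k=0$ and those with $k\ne0$. Any two choices can be joined by a path of such choices. Thus $J$ defines a holomorphic function on $|\arg s|<\pi$, equal to $I(s^2)$ for large $\Re s$. Its restrictions to $\pm\Im s>0$ are the functions $I^\pm(s^2)$.
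\end{proof}

We also need an estimate. Let $d(x)$ be the distance from $x$ to $[0,\infty)$, and let $q$ clear the poles of $\phi$ on $\mathsf T_{4b}$. For $|s|<b$ and $\delta=|\Im s|>0$, take $\cos\theta=\delta/4b$, with $\theta$ of the sign of $\Im s$. Then $\Re(e^{-i\theta}s)\ge\delta/2$. Take $t=c\delta$ with a small constant $c$. By \eqref{quadric} and \eqref{hyperplane}, $|q(\nu)(s^2-\nu^2)|$ is bounded below on the contour by a constant times a power of $\delta$. Since $d(s^2)\le2b\delta$, we get
\begin{equation}\label{estimate}
|I^\pm(x)|\le C\,d(x)^{-m}\sup_{\mathsf T_{4b}}(1+|\nu|)^{n+1}|q\phi|\qquad(|x|<b^2),
\end{equation}
with $C$ and $m$ depending only on $q$, $b$ and $\epsilon$. Cauchy's inequalities give bounds of the same kind for the derivatives on smaller discs.

\begin{pro}\label{halfturn}
Let $\phi\in\Mc(V)$, $n=\dim V$, and let $\pm\eta$ be regular. Suppose that $|\inner\eta u|>10r$ for the unit normal $u$ of every singular hyperplane. Put $Z_\pm(p)=\int_{\pm\eta+iV}p\phi\,d\nu$. Then
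\begin{equation}\label{difference}
R^+_{Z_+}-(-1)^nR^-_{Z_-}\in\Oc_r .
\end{equation}
\end{pro}
\begin{proof}
Suppose first that every singular hyperplane $\{\inner\nu u=k\}$ has $|k|\le10r$. By \eqref{hyperplane}, $\Gamma(\eta,\theta,b)$ avoids them for all $\theta$. Letting $\theta$ follow $\arg s$ from $0$ to $\pi$, we find
\[
R^+_{Z_+}(s^2)=J(s;\eta,\pi,b)\qquad(\Re s<-|\eta|,\ \Im s>0,\ |s|<b).
\]
For the same $s$ we have $R^-_{Z_-}(s^2)=J(-s;-\eta,0,b)$. The inner parts of these two contours coincide, with orientations differing by $(-1)^n$. The outer parts contribute functions of $x=s^2$ holomorphic for $|x|<b^2$. As $b$ is arbitrarily large, the function in \eqref{difference} is entire.

In general write $\phi=\psi/q$, where $q$ involves only the singular hyperplanes with $|k|\le10r$ and $\psi$ has poles only on the others. So $\psi$ is holomorphic and rapidly decreasing on $\mathsf T_{10r}$. The functions
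\[
\psi_j(\nu)=(j/\pi)^{n/2}\int_Ve^{j(\nu-iy)^2}\psi(iy)\,dy
\]
are entire and rapidly decreasing on every tube. On $\mathsf T_{10r}$, a shift of contour gives $\psi_j(\nu)=(j/\pi)^{n/2}\int e^{-j|y|^2}\psi(\nu+iy)\,dy$. Hence $\psi_j\to\psi$ in each norm $\|\psi\|_M=\sup_{\mathsf T_{10r}}(1+|\nu|)^M|\psi|$.

Reduce the chains $Z_\pm$ for $\psi/q$ and for the $\psi_j/q$, moving the base points along the same paths. A residue at a pole of $\psi$ is carried by a far flat, and so are all the residues arising from it later. Therefore the coefficients on the near flats have the form $(D_{L,\partial}\psi)|_{L_\C}/q_L$. Here $D_{L,\partial}$ is a differential operator with polynomial coefficients, $q_L$ is a product of real affine functions, and both are the same for $\psi$ and for the $\psi_j$. Let $F_\psi$ be the contribution of the near flats to \eqref{difference}. It is linear in $\psi$. By Lemma \ref{continuation} it suffices to extend $F_\psi$ to the disc $|x|<r^2$, and by the first case the $F_{\psi_j}$ do extend.

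We apply \eqref{estimate} with $b=2r$. It involves only points of $\mathsf T_{9r}$, where the derivatives of $\psi$ are controlled by $\|\psi\|_M$. So for some $C$, $M$ and a positive integer $m$,
\[
|F_{\psi_j}(x)-F_\psi(x)|\le C\,d(x)^{-m}\|\psi_j-\psi\|_M\qquad(|x|\le r^2).
\]
Let $0<a<r^2$. On the circle $|x|=a$ we have $|x-a|\le2d(x)$. By the maximum principle $(x-a)^mF_{\psi_j}$ is uniformly Cauchy on $|x|\le a$. Its limit provides the extension of $F_\psi$ to $|x|<a$.
\end{proof}

\section{Harish-Chandra's Plancherel formula and an involution on characters}\label{sec:characters}

\subsection{Notation}
Let $G$ be a connected Lie group with reductive Lie algebra $\g$, such that the analytic subgroup with Lie algebra $[\g,\g]$ has finite center. Let $K$ be a maximal compact subgroup, $\vartheta$ a corresponding Cartan involution and $\g=\mathfrak k\oplus\mathfrak p$. Fix a $G$- and $\vartheta$-invariant symmetric form on $\g$, negative definite on $\mathfrak k$ and positive definite on $\mathfrak p$. Let $\Ca$ be its Casimir element and $\rho$ half the sum of the positive roots. Then $\Ca^+=-\Ca-|\rho|^2$ acts by $-\lambda^2$ in a representation with infinitesimal character $\lambda$.

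Let $H=TA$ run over $\vartheta$-stable representatives of the conjugacy classes of Cartan subgroups, with $T=H\cap K$. The centralizer of $A$ is $MA$, and $T$ is a compact Cartan subgroup of $M$. By inner automorphisms of $\g_\C$ we identify all the spaces $i\gt^*\oplus\ga^*$ with one Euclidean space $E$. Let $W$ be the Weyl group and $Q\subseteq E$ the root lattice. Each $\kappa=\kappa_\gt+\kappa_\ga\in Q$ defines a character $e^\kappa$ of $H$.

For each $H$ fix a system of positive roots and set $\varpi_H(\lambda)=\prod_{\alpha>0}\inner\lambda\alpha$. Let $\Psi_0$ be the set of positive imaginary roots and $\rho_0$ half their sum. If $\lambda\in E$ is orthogonal to no imaginary root, $\Psi(\lambda)$ denotes the set of imaginary roots $\beta$ with $\inner\lambda\beta>0$. An irreducible representation $\xi$ of $T$ has scalar differential. We set
\[
\lambda_\xi=d\xi+\rho_0,\qquad
\varphi_\xi(t)=\frac{\tr\xi(t)}{\prod_{\beta\in\Psi_0}(1-e^{-\beta}(t))}.
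\]
We call $\xi$ regular if $\Psi_\xi=\Psi(\lambda_\xi)$ is defined. The \emph{thresholds} are the numbers $|\lambda_\xi|^2$, for all $H$ and all regular $\xi$. They form a closed discrete subset $\Tc$ of $[0,\infty)$.

\subsection{Coherent continuation}
For every positive system $\Psi$ of imaginary roots and every $\xi\in\widehat T$ there is a virtual character $\Theta^M(\Psi,\xi)$ of $M$, with infinitesimal character $\lambda_\xi$, such that
\begin{equation}\label{onT}
\Theta^M(\Psi,\xi)(t)=\sum_{u\in W(M,T)}\varphi_\xi(u^{-1}t)\qquad(t\in T\text{ regular}).
\end{equation}
For regular $\xi$ and $\Psi=\Psi_\xi$ these are, up to sign, the discrete series characters of $M$ \cite{HC65b,HC75}. For fixed $\Psi$, the others are obtained by letting $\xi$ vary in Harish-Chandra's formula for these characters, which is recalled in Appendix \ref{appendix}. See \cite{HS75,Sch77,Zuc77,SV80}.

Let $\Theta(\Psi,\xi,\nu)$, $\nu\in\ga^*_\C$, be the virtual character of $G$ obtained from $\Theta^M(\Psi,\xi)\otimes e^\nu$ by normalized parabolic induction. It has infinitesimal character $\lambda_\xi+\nu$. For regular $\xi$ we abbreviate $\Theta_{\xi,\nu}=\Theta(\Psi_\xi,\xi,\nu)$. A $W$-invariant finite sum $\sum_{\kappa\in Q}n_\kappa e^\kappa$ is a combination of finite-dimensional characters, hence a smooth class function on $G$, and
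\begin{equation}\label{coherence}
\Big(\sum_\kappa n_\kappa e^\kappa\Big)\Theta(\Psi,\xi,\nu)=\sum_\kappa n_\kappa\,\Theta(\Psi,\xi e^\kappa,\nu+\kappa_\ga).
\end{equation}

\subsection{The Plancherel formula}
Let $\Ss(G)\supseteq C_c^\infty(G)$ be the space of smooth functions whose left and right derivatives at $k\exp X$, $X\in\mathfrak p$, are $O(e^{-c|X|})$ for every $c$. For $f\in\Ss(G)$ the function $\Theta_{\xi,\nu}(f)$ is entire in $\nu$. For bounded $\Re\nu$ it is bounded by a continuous seminorm of $f$, uniformly in $\xi$. Applying the center of the enveloping algebra to $f$, we see that it is rapidly decreasing in $|\lambda_\xi|+|\nu|$ there.

The following is Harish-Chandra's formula \cite{HC76}; see also \cite{HW86}. We put $\nu_\alpha=2\inner\nu\alpha/|\alpha|^2$.

\begin{thm}\label{plancherel}
For $f\in\Ss(G)$,
\[
f(1)=\sum_H\sum_{\xi\text{ regular}}\int_{i\ga^*}\Theta_{\xi,\nu}(f)\,\mu(\xi,\nu)\,d\nu,
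\qquad\mu(\xi,\nu)=\varpi_H(\lambda_\xi+\nu)\,m(\xi,\nu),
\]
where, with constants $c_H\ne0$,
\[
m(\xi,\nu)=c_H\dim\xi\prod_{\alpha>0\text{ real}}\frac{\sin\pi\nu_\alpha}{\cos\pi\nu_\alpha-\varepsilon_\alpha(\xi)} .
\]
Up to a sign depending only on $\alpha$, the number $\varepsilon_\alpha(\xi)\in[-1,1]$ is the scalar $\frac12(\xi(t_\alpha)+\xi(t_\alpha)^{-1})$, where $t_\alpha\in T$ is an element of finite order with $\Ad(t_\alpha)^2=1$.
\end{thm}

The formula is usually written with true characters and with $|\mu|$. On $i\ga^*$ the factors of $\mu$ coming from the real and complex roots have constant argument, and the sign of the remaining factors is absorbed by \eqref{onT}.

We use only the following properties. As $\xi$ varies, finitely many functions $m(\xi,\cdot)$ occur. Their poles lie on real hyperplanes $\nu_\alpha=k$, and their products with entire functions rapidly decreasing on tubes belong to $\Mc(\ga^*)$. The hyperplanes through $0$ are not singular for $\mu(\xi,\cdot)$. Finally,
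\begin{equation}\label{periodic}
m(\xi e^\kappa,\nu+\kappa_\ga)=m(\xi,\nu)\qquad(\kappa\in2Q).
\end{equation}

\subsection{The involution}
For $a\in\Tc$ let $\Ec_{H,a}$ be the span of the distributions $\partial\Theta_{\xi,\nu}$, where $\xi\in\widehat T$ is regular, $|\lambda_\xi|^2=a$, $\nu\in\ga_\C^*$, and $\partial\in S(\ga^*)$ differentiates in $\nu$. Let $\Ec$ be the sum of all the $\Ec_{H,a}$.

\begin{lem}\label{direct}
The sum $\Ec=\bigoplus_{H,a}\Ec_{H,a}$ is direct. For regular $\xi$ and any $\Psi$ there is a finite expansion
\begin{equation}\label{expansion}
\Theta(\Psi,\xi,\nu)=\sum_jn_j\,\Theta_{\xi_j,\nu_j+\iota_j\nu}\qquad(\nu\in\ga^*_\C),
\end{equation}
where the $\xi_j$ are regular parameters for Cartan subgroups $H_j$ and the maps $\iota_j:\ga^*\to\ga_j^*$ are linear isometric embeddings.
\end{lem}
\begin{proof}
Consider a finitely supported distribution in $(\sigma,\nu)$, where $\sigma$ is a discrete series of $M$. The element of $\sum_a\Ec_{H,a}$ that it defines depends only on its average over $N_G(A)/MA$. By the induced character formula, the restriction of this element to $H$ is a nowhere vanishing factor times that average applied to $\Theta_\sigma\otimes e^\nu$. The $\Theta_\sigma$ are linearly independent on $T$. Hence the sum over $a$ is direct and restricts injectively to $H$. Moreover $\Ec_{H',a}$ vanishes on $H$ if $H'\ne H$ and $\dim A'\ge\dim A$. Directness follows by induction on $\dim A$.

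By the Langlands classification, a virtual character of $M$ with regular infinitesimal character is a combination of characters induced from discrete series twisted by quasi-characters; see \cite{SV80}. Induction in stages gives \eqref{expansion}.
\end{proof}

\begin{pro}\label{involution}
There is a linear involution $\DD$ of $\Ec$ such that
\[
\DD\,\partial\Theta(\Psi,\xi,\nu)=(-1)^{\dim A}\,\partial\Theta(-\Psi,\xi,\nu)
\]
for all $H$, $\Psi$, $\nu$, $\partial$ and all regular $\xi$.
\end{pro}

The content of the proposition is that this rule respects the linear relations \eqref{expansion}. It is proved in Appendix \ref{appendix}. For $a\in\R\setminus\Tc$ let $P_{<a}$ and $P_{>a}$ be the projections of $\Ec$ onto the summands with threshold less than, respectively greater than, $a$. Set
\[
\DD_a=P_{<a}+P_{>a}\DD .
\]
Thus $\DD_a=\DD$ for $a<0$.

We call a linear form $\ell$ on $\Ec$ \emph{admissible} if each function $\nu\mapsto\ell(\Theta_{\xi,\nu})$ is entire and rapidly decreasing on tubes, and $\ell(\partial\Theta_{\xi,\nu})=\partial\,\ell(\Theta_{\xi,\nu})$. Evaluation at $f\in\Ss(G)$ is an admissible form $\ell_f$. If $\ell$ is admissible, so are $\ell P_{<a}$, $\ell P_{>a}$ and, by \eqref{expansion}, $\ell\DD$.

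\section{Translating the Plancherel formula}\label{sec:shift}

Fix $r>0$ and an element $\kappa\in2Q$ orthogonal to no root. Choose $N_0>0$ such that, for every $\kappa'\in\pm W\kappa$,
\begin{equation}\label{deep}
N_0|\inner{\kappa'}\alpha|>10r|\alpha|\qquad\text{for all roots }\alpha,
\end{equation}
and the points $N_0\kappa'_\ga$ are regular for all the functions $m(\xi,\cdot)$. Let $\sum'$ denote the finite sum over all $H$ and all regular $\xi$ with $|\lambda_\xi|<r$, and let $p^W$ be the average of $p$ over $W$. For admissible $\ell$ we define two chains in $E$:
\begin{align*}
Z_\ell(p)&=\sum\nolimits'\int_{i\ga^*}p^W(\lambda_\xi+\nu)\,\ell(\Theta_{\xi,\nu})\,\mu(\xi,\nu)\,d\nu,\\
Z^\kappa_\ell(p)&=\frac1{|W|}\sum_{\kappa'\in W\kappa}\sum\nolimits'\int_{N_0\kappa'_\ga+i\ga^*}
p^W(\lambda_\xi+\nu)\,\ell\big(\Theta(\Psi(-\kappa'),\xi,\nu)\big)\,\mu(\xi,\nu)\,d\nu .
\end{align*}

\begin{pro}\label{shift}
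For every admissible $\ell$ the chain $Z_\ell-Z_\ell^\kappa$ is $r$-far.
\end{pro}
\begin{proof}
Suppose first that $\ell=\ell_f$, where $f\in C_c^\infty(G)$ is left and right $K$-finite. Let $p\in\mathcal X$. Then $p^W$ is the Fourier--Laplace transform of a $W$-invariant compactly supported distribution on $E$. By Arthur's multiplier theorem \cite[Theorem III.4.2]{Art83} there is $f_p\in C_c^\infty(G)$, with $K$-types among those of $f$, such that $\pi(f_p)=p^W(\lambda)\pi(f)$ for every irreducible admissible $\pi$ with infinitesimal character $\lambda$.

For an integer $N>N_0$ consider the class function $\chi_N=|W|^{-1}\sum_{\kappa'\in W\kappa}e^{N\kappa'}$. Since $\chi_N(1)=1$,
\[
f_p(1)=(\chi_Nf_p)(1).
\]
We expand both sides by Theorem \ref{plancherel}. By $K$-finiteness we may restrict the sums to $|\lambda_\xi|<r_N$, where $r_N>r+N|\kappa|$ does not depend on $p$. The left-hand side is $Z_\ell(p)$ plus a far chain evaluated at $p$. By \eqref{coherence}, the right-hand side is
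\[
\frac1{|W|}\sum_{\kappa'}\sum_{H,\xi'}\int_{i\ga^*}
\Theta(\Psi_{\xi'},\xi'e^{N\kappa'},\nu'+N\kappa'_\ga)(f_p)\,\mu(\xi',\nu')\,d\nu' .
\]
Substitute $\xi=\xi'e^{N\kappa'}$ and $\nu=\nu'+N\kappa'_\ga$. The terms with $|\lambda_\xi|\ge r$ form a far chain. If $|\lambda_\xi|<r$, then \eqref{deep} shows that $\xi'$ is regular and $\Psi_{\xi'}=\Psi(-\kappa')$, whether or not $\xi$ is regular. By \eqref{periodic},
\[
\mu(\xi',\nu')=\varpi_H(\lambda_\xi+\nu-N\kappa')\,m(\xi,\nu).
\]
In these terms we move the base point from $N\kappa'_\ga$ to $N_0\kappa'_\ga$, staying close to the segment that joins them. By \eqref{deep}, every singular hyperplane met on the way is far. Thus the chain
\begin{multline*}
Y_N(p)=Z_\ell(p)-\frac1{|W|}\sum_{\kappa'}\sum_H\sum_{|\lambda_\xi|<r}\int_{N_0\kappa'_\ga+i\ga^*}
p^W(\lambda_\xi+\nu)\,\Theta(\Psi(-\kappa'),\xi,\nu)(f)\\
\times\varpi_H(\lambda_\xi+\nu-N\kappa')\,m(\xi,\nu)\,d\nu
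\end{multline*}
agrees on $\mathcal X$ with a far chain. By Lemma \ref{unique} it is far. But $Y_N$ is a polynomial in $N$, so $Y_0$ is a linear combination of the $Y_N$ with $N>N_0$, and is far as well. Since $\varpi_H(\lambda_\xi+\nu)=0$ unless $\xi$ is regular, $Y_0=Z_\ell-Z_\ell^\kappa$.

Now let $\ell$ be arbitrary. The singular hyperplanes of $Z_\ell-Z^\kappa_\ell$ come from $\mu$, so we can reduce this chain along paths independent of $\ell$. Since $\ell$ commutes with derivatives, the coefficients in \eqref{reduced} have the form $\phi_{L,\partial}(\lambda)=\ell(\Phi_{L,\partial}(\lambda))$, where $\Phi_{L,\partial}(\lambda)\in\Ec$ does not depend on $\ell$. If $L$ is near, the first case and Lemma \ref{unique} show that the distribution $\Phi_{L,\partial}(\lambda)$ annihilates all $K$-finite test functions. Hence it is zero.
\end{proof}

The resolvent of $Z_\ell$ is
\begin{equation}\label{truncated}
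R_{\ell,r}(x)=\sum\nolimits'\int_{i\ga^*}\frac{\ell(\Theta_{\xi,\nu})\,\mu(\xi,\nu)}{x-|\lambda_\xi|^2-\nu^2}\,d\nu\qquad(x\notin\R).
\end{equation}

\begin{cor}\label{crossing}
For every admissible $\ell$ we have $R^\pm_{\ell,r}-R^\mp_{\ell\DD,r}\in\Oc_r$.
\end{cor}
\begin{proof}
By \eqref{deep}, Proposition \ref{halfturn} applies to each term of $Z^\kappa_\ell$, in the variable $x-|\lambda_\xi|^2$. It replaces the base point by $-N_0\kappa'_\ga$ and introduces the factor $(-1)^{\dim A}$. By Proposition \ref{involution},
\[
(-1)^{\dim A}\,\ell\big(\Theta(\Psi(-\kappa'),\xi,\nu)\big)=(\ell\DD)\big(\Theta(\Psi(\kappa'),\xi,\nu)\big).
\]
So the resulting chain is $Z^{-\kappa}_{\ell\DD}$. Using Proposition \ref{shift} for $(\ell,\kappa)$ and for $(\ell\DD,-\kappa)$, together with Lemma \ref{continuation}, we obtain
\[
R^+_{\ell,r}\equiv R^+_{Z^\kappa_\ell}\equiv R^-_{Z^{-\kappa}_{\ell\DD}}\equiv R^-_{\ell\DD,r}\pmod{\Oc_r}.
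\]
For the other choice of signs, replace $\ell$ by $\ell\DD$.
\end{proof}

\section{The resonances of the Casimir operator}\label{sec:resonances}

The operator $\Ca^+$ is essentially self-adjoint on the smooth vectors of every unitary representation \cite{Seg59}. On $L^2(G)$, for $f\in\Ss(G)$ and $\Im x>0$, the value of $(\Ca^++x)^{-1}f$ at the identity is
\begin{equation}\label{resolvent}
R(x)f=\sum_H\sum_{\xi\text{ regular}}\int_{i\ga^*}\frac{\Theta_{\xi,\nu}(f)\,\mu(\xi,\nu)}{x-|\lambda_\xi|^2-\nu^2}\,d\nu .
\end{equation}

\begin{lem}\label{tail}
The function $R(x)f-R_{\ell_f,r}(x)$ extends from the upper half-plane to an element of $\Oc_r$.
\end{lem}
\begin{proof}
This is the sum of the terms of \eqref{resolvent} with $|\lambda_\xi|\ge r$. Those with $\ga=0$ converge locally uniformly on $\C\setminus[r^2,\infty)$. If $n=\dim\ga>0$, put
\[
g_\xi(u)=\tfrac12u^{n/2-1}\int_{S^{n-1}}\Theta_{\xi,i\sqrt u\,w}(f)\,\mu(\xi,i\sqrt u\,w)\,dw .
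\]
This is holomorphic on $\C\setminus(-\infty,0]$, because there $i\sqrt u\,w_\alpha$ is either zero or not real. In polar coordinates, the sum of the remaining terms is $\int_\R(x-y)^{-1}g(y)\,dy$, with $g$ integrable and $g(y)=\sum g_\xi(|\lambda_\xi|^2-y)$ for $y<r^2$.

The last series converges locally uniformly on $\C\setminus[r^2,\infty)$. Indeed $\Im\sqrt{|\lambda_\xi|^2-y}\to0$ as $|\lambda_\xi|\to\infty$, the density $\mu$ is polynomially bounded in $(\xi,\nu)$ on a thin tube, and $\Theta_{\xi,\nu}(f)$ decreases rapidly. Hence the Cauchy integral continues across $(-\infty,r^2)$ to the whole lower half-plane, where it acquires the term $-2\pi i\,g(x)$.
\end{proof}

Let $\gamma$ be a path in $\C\setminus\Tc$ that starts in the upper half-plane, crosses the real axis successively at $a_1,\dots,a_k$, and ends off the real axis. Every path with such end points is homotopic to one of this kind. Set
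\[
\DD_\gamma=\DD_{a_1}\DD_{a_2}\cdots\DD_{a_k}.
\]
The \emph{second sheet} is reached by a single crossing at a negative point. For it, $\DD_\gamma=\DD$.

\begin{thm}\label{main}
For $f\in\Ss(G)$ the function $R(x)f$ continues analytically along every path in $\C\setminus\Tc$. The branch $R_\gamma(x)f$ obtained along $\gamma$ is holomorphic on the half-plane in which $\gamma$ ends. For every $r>0$ with $r^2>\max_ja_j$ there is $h_r\in\Oc_r$ such that, on that half-plane,
\begin{equation}\label{mainformula}
R_\gamma(x)f=\sum_H\sum_{\substack{\xi\text{ regular}\\|\lambda_\xi|<r}}\int_{i\ga^*}
\frac{(\DD_\gamma\Theta_{\xi,\nu})(f)}{x-|\lambda_\xi|^2-\nu^2}\,\mu(\xi,\nu)\,d\nu+h_r(x).
\end{equation}
In particular, \eqref{intro2} holds on the second sheet.
\end{thm}
\begin{proof}
We use induction on $k$. The case $k=0$ is Lemma \ref{tail}. Suppose that a branch equals $R_{\ell,r}$ modulo $\Oc_r$ on one half-plane, with $\ell$ admissible, and let $a\in\R\setminus\Tc$, $a<r^2$. Write
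\[
R_{\ell,r}=R_{\ell P_{<a},r}+R_{\ell P_{>a},r}.
\]
By \eqref{truncated}, the first summand is holomorphic near $a$ and is given by the same formula on both sides. By Lemma \ref{continuation}, the second continues across $a$ to the whole opposite half-plane. By Corollary \ref{crossing} it equals $R_{\ell P_{>a}\DD,r}$ there, modulo $\Oc_r$. So crossing at $a$ replaces $\ell$ by $\ell\DD_a$.
\end{proof}

The continuation can be carried out by power series on discs that do not depend on $f$. So, by the Banach--Steinhaus theorem, each $R_\gamma(x)$ is a continuous invariant linear form on $\Ss(G)$. Now put
\[
\Xi_a=\sum_{|\lambda_\pi|^2=a}d_\pi\Theta_\pi ,
\]
where $\pi$ runs over the discrete series of $G$, with Harish-Chandra parameter $\lambda_\pi$, formal degree $d_\pi$ and character $\Theta_\pi$. The sum is empty unless $\rank G=\rank K$.

\begin{thm}\label{resonances}
Near a threshold $a$, every branch of the resolvent has the form
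\begin{equation}\label{local}
R_\gamma(x)f=\frac{(\DD_\gamma\Xi_a)(f)}{x-a}+\frac{h_1(x)}{\sqrt{x-a}}+h_2(x)\log(x-a)+h_3(x),
\end{equation}
with $h_1,h_2,h_3$ holomorphic at $a$. The residue $\DD_\gamma\Xi_a$ is a finite linear combination of irreducible characters. Every central character that occurs in $\Xi_a$ occurs in $\DD_\gamma\Xi_a$. If $G$ is not compact, it also occurs in $\DD\Xi_a-\Xi_a$.
\end{thm}

We call $a$ a \emph{resonance} of a branch if the residue in \eqref{local} is not zero. So on every sheet the resonances are exactly the numbers $|\lambda_\pi|^2$. One may also remove the discrete spectrum first, as in \cite{BPP22}. The residue on the second sheet is then $\DD\Xi_a-\Xi_a$. By the last assertion, for noncompact $G$ the resonances on that sheet remain the same.

\begin{proof}
Take $r^2>a$ in \eqref{mainformula}. The terms with $|\lambda_\xi|^2\ne a$ extend holomorphically across $a$. Those with $|\lambda_\xi|^2=a$ and $\ga=0$ give the pole. Any other term equals $\int_0^\infty u^{n/2-1}g(u)(x-a+u)^{-1}du$, with $n=\dim\ga$ and $g$ holomorphic at $0$. Modulo holomorphic functions, this is a holomorphic multiple of $(x-a)^{n/2-1}$ for odd $n$, and of $(x-a)^{n/2-1}\log(x-a)$ for even $n$. This proves \eqref{local}. By \eqref{expansion}, $\DD_\gamma$ preserves the span of the $\Theta_{\xi,\nu}$, so the residue is a combination of characters.

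Let $T$ be a compact Cartan subgroup. The elements of $\Ec$ vanishing on $T$ form the subspace $\Ec'=\bigoplus_{H\ne T}\bigoplus_{a'}\Ec_{H,a'}$. By \eqref{onT} and Proposition \ref{involution}, $\DD$ does not change restrictions to $T$. So $\DD$, and with it $\DD_\gamma$, induces the identity of $\Ec/\Ec'$. Thus $\DD_\gamma\Xi_a=\Xi_a$ on $T$. Since $T$ contains the center, no central character is lost.

Finally let $\Xi\ne0$ be the part of $\Xi_a$ with a given central character. Then $\DD\Xi$ has the same central character. Suppose that $\DD\Xi=\Xi$. On $\gt$, the numerator of $\Xi$ is a non-zero multiple of $\sum_{\lambda\in\Lambda}\varpi_T(\lambda)e^\lambda$, where $\Lambda$ is a non-empty set of regular elements of equal length. Let $\beta$ be a noncompact root, $Y$ a generic element of $\ker\beta\subseteq\gt$, and $X\ne0$ a hyperbolic element of the subalgebra $\mathfrak{sl}_2(\R)$ attached to $\beta$.

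Since $\Xi$ is tempered, its numerator at $\exp Y\exp sX$ is a combination of exponentials $e^{-cs}$ for $s>0$ and of exponentials $e^{cs}$ for $s<0$, always with $c>0$. By the definition \eqref{defD} of $\DD$, the equality $\DD\Xi=\Xi$ says that these two expressions continue each other. So both vanish. Harish-Chandra's matching condition \cite{HC65a} identifies their derivative at $s=0$ with a non-zero multiple of the derivative of the numerator on $\gt$ normal to $\ker\beta$. Hence
\[
\sum_{\lambda\in\Lambda}\varpi_T(\lambda)\inner\lambda\beta\,e^{\lambda(Y)}=0\qquad(Y\in\ker\beta).
\]
Two distinct elements of $\Lambda$ agree on $\ker\beta$ only if they are exchanged by the reflection in $\beta$. Their coefficients are then equal and non-zero. This is a contradiction.
\end{proof}

\begin{rem}
For $G=\SL_2(\R)$ and $a=n^2$, $n\ge1$, we have $\Xi_a=\frac n{2\pi}(\Theta_{\mathsf D^n}+\Theta_{\mathsf D^{-n}})$ in the notation of \cite{BPP22}. Moreover $\DD\Theta_{\mathsf D^{\pm n}}=\Theta_{\mathsf D^{\pm n}}-\Theta_{\pi_{\varepsilon,n}}$, where $\pi_{\varepsilon,n}$ is the reducible principal series. So $\DD\Xi_a-\Xi_a=-\frac n\pi\Theta_{\pi_{\varepsilon,n}}$. After the substitution $x=-z^2$ this is the residue found there.
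\end{rem}

\begin{rem}\label{halfpoles}
If $h_1(a)\ne0$, the second term of \eqref{local} has a pole in the coordinate $\sqrt{x-a}$. Such points are counted as resonances in \cite{HPP17a} and, for $a=0$, in \cite{BPP22}. They are also determined by \eqref{mainformula}. For the principal square root,
\[
h_1(a)=\pi\sum_{\dim A=1}\ \sum_{\substack{\xi\text{ regular}\\|\lambda_\xi|^2=a}}\mu(\xi,0)\,(\DD_\gamma\Theta_{\xi,0})(f).
\]
For $\SL_3(\R)$ the involution adds to the fundamental series the representations induced from finite-dimensional representations of $M$. Spherical ones occur for $a=(k+\frac12)^2|\rho|^2$, $k\ge0$, which are the points found in \cite{HPP17a}.
\end{rem}

\section{The residue representations}\label{sec:representations}

\subsection{The residues on the second sheet}
Assume that $G$ has a compact Cartan subgroup $T$, and set $q_G=\frac12\dim G/K$. Let $\pi$ be a discrete series with parameter $\lambda$ and let $\Psi=\Psi(\lambda)$. Write $\rho=\rho_c+\rho_n$ for the half-sum of $\Psi$, split into its compact and noncompact parts. Let $\wp(\kappa)$ be the number of ways of writing $\kappa$ as a sum of noncompact roots in $\Psi$. Give $G/T$ the invariant complex structure whose holomorphic tangent space has the weights $\Psi$. For a character $e^\kappa$ of $T$ let $\mathcal L_\kappa$ be the holomorphic line bundle with fiber $e^\kappa$. Thus the regular dominant weights give the positive bundles.

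\begin{pro}\label{dolbeault}
With this notation,
\[
\DD\Theta_\pi=(-1)^{q_G}\sum_j(-1)^j\,\Theta_{H^j(G/T,\mathcal L_{\lambda-\rho})}.
\]
The $K$-type with highest weight $\Lambda$ occurs in $\DD\Theta_\pi$ with multiplicity
\begin{equation}\label{blattner}
(-1)^{q_G}\sum_{w\in W(K,T)}\det(w)\,\wp\big(\lambda-\rho_n-w(\Lambda+\rho_c)\big).
\end{equation}
\end{pro}
\begin{proof}
The definition \eqref{defD} of $\DD$ does not involve $\Psi_0$, so we may take $\Psi_0=\Psi$. Then $\Theta_\pi=(-1)^{q_G}\Theta^G(\Psi,e^{\lambda-\rho})$, and therefore $\DD\Theta_\pi=(-1)^{q_G}\Theta^G(-\Psi,e^{\lambda-\rho})$.

The Dolbeault cohomology spaces of $\mathcal L_\kappa$ are admissible representations whose Harish-Chandra modules are cohomologically induced from $T$ \cite{SW90,Won95}. Their Euler characteristic is a coherent family in $\kappa$, and its $K$-types are given by Blattner's formula for every $\kappa$ \cite[Chapters V and VII]{KV95}. When $\kappa+\rho$ is regular and antidominant, Schmid's theorem says that the cohomology is the discrete series with parameter $\kappa+\rho$, placed in degree $\dim_\C K/T$. For such $\kappa$ the Euler characteristic is $\Theta^G(-\Psi,e^\kappa)$. Two coherent families that agree on a chamber are equal. Now take $\kappa=\lambda-\rho$.
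\end{proof}

\subsection{Unitary representations}
We now allow $G$ to have finitely many components. We assume that its identity component $G^0$ is as before and that the form on $\g$ is $G$-invariant. The distributions $R_\gamma(x)$ on $G^0$ are extended by zero. They are $G$-invariant, so each residue is a multiple of the distribution induced from it. Hence there is a finite expansion
\begin{equation}\label{coefficients}
\DD_\gamma\Xi_a=\sum_\Pi c_\Pi\,\Theta_\Pi
\end{equation}
in irreducible admissible characters of $G$. For linear groups the coefficients can be computed by the Kazhdan--Lusztig--Vogan algorithm \cite{Vog83}.

Let $\omega$ be a unitary representation of $G$. Let $\Uv_1$ and $\Uv_2$ be spaces of smooth vectors, stable under $G$ and $\g$, such that
\[
f_{u,v}(g)=(\omega(g^{-1})u,v)\quad\text{belongs to }\Ss(G)\qquad(u\in\Uv_1,\ v\in\Uv_2).
\]
Let $\Uv_2'$ be the algebraic antidual of $\Uv_2$. Define the intertwining operator $A_\Pi:\Uv_1\to\Uv_2'$ by $(A_\Pi u)(v)=\Theta_\Pi(f_{u,v})$. In \cite{BPP22} it is denoted by $\omega(\Theta_{\Pi^c})$.

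\begin{pro}\label{transfer}
For $\Im x>0$ we have $\big((\omega(\Ca^+)+x)^{-1}u,v\big)=R(x)f_{u,v}$. Hence the resolvent, as an operator $\Uv_1\to\Uv_2'$, continues along $\gamma$, and its residue at $a$ is $A=\sum c_\Pi A_\Pi$. On the $K$-finite vectors,
\[
A(\Uv_{1,K})=\bigoplus_{c_\Pi\ne0}A_\Pi(\Uv_{1,K}),
\]
and $A_\Pi(\Uv_{1,K})$ is a direct sum of copies of the Harish-Chandra module $\Pi_K$.
\end{pro}
\begin{proof}
For the first assertion we restrict to $G^0$. By the Plancherel theorem, $f_{u,v}$ is also a matrix coefficient of the regular representation, and the corresponding matrix element of the resolvent is $R(x)f_{u,v}$. In the direct sum of the two representations, the resolvent of $\Ca^+$ commutes with the commutant of the group. It therefore lies in the weakly closed span of the group, and the two matrix elements are equal.

Let $u$ be $K$-finite, with $K$-types in a finite set $F$. Then $\Pi(f_{u,v})$ takes values in the sum $\Pi_F$ of the corresponding isotypic spaces. For $h$ in the Hecke algebra of $(\g,K)$,
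\[
(A_\Pi\omega(h)u)(v)=\tr\big(\Pi(h)\Pi(f_{u,v})\big).
\]
So the module generated by $A_\Pi u$ is a quotient of a submodule of $\Hom(\Pi_F,\Pi_K)$, and is a multiple of $\Pi_K$. By the Jacobson density theorem we can choose $h$ acting as the identity on $\Pi_F$ and as zero on the corresponding spaces of the other representations in \eqref{coefficients}. Then $A\omega(h)u=c_\Pi A_\Pi u$. This gives the decomposition.
\end{proof}

The range of $A$ is the \emph{resonance representation}. For the regular representation and $\Uv_1=\Uv_2=C_c^\infty(G)$ we have $f_{u,v}=u*v^*$. As a $G\times G$-module the resonance representation is then infinitesimally $\bigoplus_{c_\Pi\ne0}\Pi\otimes\Pi^c$, where $\Pi^c$ is the contragredient.

The sections of the bundle over $G/K$ attached to $\tau\in\widehat K$ can be identified with $L^2(G)*e_\tau$, for a minimal self-adjoint idempotent $e_\tau$ of type $\tau$ on $K$. On this space $\Ca^+$ is the Bochner Laplacian plus a constant. We have $\Theta_\Pi(u*e_\tau*v^*)\ne0$ for some $u,v$ exactly when $\Pi(e_\tau)\ne0$. This proves the following.

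\begin{cor}\label{bundles}
On the compactly supported smooth sections of the bundle attached to $\tau$, the resolvent of $\Ca^+$ continues along every path in $\C\setminus\Tc$. The resonance representation at $a$ is semisimple, and its constituents are the $\Pi$ that contain $\tau$ and have $c_\Pi\ne0$. In particular, no homogeneous vector bundle has a resonance if $\rank G\ne\rank K$.
\end{cor}

\begin{rem}
As an example take $G=\Sp_4(\R)$, whose symmetric space is among those left out in \cite{HPP16}. There are four discrete series with infinitesimal character $(j,k)$, for integers $j>k>0$. Their central character is trivial exactly when $j+k$ is odd. In that case evaluate \eqref{blattner} for the trivial $K$-type. For even $j$ it gives $-1$ for the holomorphic and the anti-holomorphic representation, and $0$ for the other two. For odd $j$ the values are $0$ and $1$. Different infinitesimal characters cannot cancel. So, for functions on $G/K$, the resonances on the second sheet are the numbers $j^2+k^2$ with $j>k>0$ and $j+k$ odd.
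\end{rem}

\section{Dual pairs in the stable range}\label{sec:pairs}

Let $(G,G')$ be an irreducible real reductive dual pair of type I. Thus $G$ and $G'$ are the isometry groups of spaces $\V$ and $\V'$ over $\R$, $\C$ or $\mathbb H$, one hermitian and the other skew-hermitian. We assume that the pair is in the stable range with $G$ the smaller member: $\V'$ has an isotropic subspace $\X'$ with $\dim\X'\ge\dim\V$. Let $\widetilde G$ and $\widetilde G'$ be the preimages in the metaplectic group, $\omega$ the Weil representation, and $\Ss$ its space of smooth vectors. The Capelli operator is $\omega(\Ca^+)$. Up to normalization and an additive constant it is also the image of the Casimir element of $G'$; see \cite{Prz96}.

Set $\X=\Hom(\X',\V)$ and let $\X^{\max}$ be the dense open set of surjective maps. In the mixed model \cite{Li89}, $\omega$ acts on $L^2(\X,\mathcal H_0)$, we have $\Ss=\Ss(\X,\mathcal H_0^\infty)$, and
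\[
\omega(\tilde g)u(y)=\omega_0(\tilde g)\,u(g^{-1}y)\qquad(\tilde g\in\widetilde G,\ y\in\X).
\]
Here $(\omega_0,\mathcal H_0)$ is a genuine unitary representation of $\widetilde G$, a twist of a smaller Weil representation, and $\mathcal H_0^\infty$ is the space of smooth vectors of the latter. Let $\Uv$ be the span of the $\widetilde G'$-translates of $C_c^\infty(\X^{\max},\mathcal H_0^\infty)$. It is dense in $L^2(\X,\mathcal H_0)$ and stable under $\widetilde G\widetilde G'$ and $\g$.

We recall Howe's theorem \cite{How89}. Let $\Pi$ be an irreducible admissible representation of $\widetilde G$ that occurs as a quotient of $\Ss$. Let $N_\Pi$ be the intersection of the closed invariant subspaces with quotient infinitesimally equivalent to $\Pi$. Then $\Ss/N_\Pi$ is infinitesimally $\Pi\otimes\Pi_1'$, where $\Pi'_1$ is a representation of $\widetilde G'$ of finite length. It has a unique irreducible quotient $\Pi'$, which is the representation corresponding to $\Pi$.

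\begin{thm}\label{capelli}
As an operator from $\Ss$ to $\Uv'$, the resolvent $(\omega(\Ca^+)+x)^{-1}$ continues along every path in $\C\setminus\Tc$, and its branches are given by \eqref{mainformula} with $f=f_{u,v}$. On every sheet its resonances are the numbers $|\lambda_\pi|^2$, where $\pi$ runs over the genuine discrete series of $\widetilde G$.

The resonance representation at $a$ is infinitesimally equivalent to the $\widetilde G\widetilde G'$-module
\[
\bigoplus_{\Pi\text{ genuine},\ c_\Pi\ne0}\Pi\otimes\Pi^\dagger ,
\]
with $c_\Pi$ as in \eqref{coefficients}. Here $\Pi^\dagger$ is a non-zero quotient of $\Pi_1'$. In particular, its unique irreducible quotient is the representation $\Pi'$ attached to $\Pi$ by Howe's correspondence.
\end{thm}
\begin{proof}
We first check the hypothesis of Proposition \ref{transfer}, following \cite{BPP22}. On a compact subset of $\X^{\max}$ the maps $y$ have bounded right inverses, so $\|g\|\le C\|gy\|$. Hence, for $u\in\Ss$ and $v\in C_c^\infty(\X^{\max},\mathcal H_0^\infty)$,
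\[
|f_{u,v}(\tilde g)|\le\int_\X\|u(gy)\|\,\|v(y)\|\,dy\le C_N(u)\|g\|^{-N}
\]
for all $N$, with continuous seminorms $C_N$. The derivatives of $f_{u,v}$ are functions of the same kind. The eigenvalues of $X\in\mathfrak p$ on $\V$ are symmetric about $0$, so $\|k\exp X\|\ge e^{c|X|}$ with $c>0$. Thus $u\mapsto f_{u,v}$ is a continuous map $\Ss\to\Ss(\widetilde G)$. This remains true for $v\in\Uv$, because $f_{u,\omega(\tilde g')v}=f_{\omega(\tilde g')^{-1}u,v}$. So Proposition \ref{transfer} applies.

Clearly $A_\Pi=0$ unless $\Pi$ is genuine. The action of $G$ on $\X^{\max}$ is free and proper, so it has a local slice $S$. Fix non-zero elements $\psi\in C_c^\infty(S)$ and $v_0\in\mathcal H_0^\infty$. For a genuine function $h\in C_c^\infty(\widetilde G)$ put
\[
u_h(gy)=h(\tilde g)\,\psi(y)\,\omega_0(\tilde g)v_0\qquad(y\in S),
\]
and extend by zero. Then $u_h\in\Uv$, and $f_{u_h,u_{h'}}$ is a positive constant times $h*h'^*$. Hence $A_\Pi\ne0$ for every genuine $\Pi$. Therefore $a$ is a resonance exactly when \eqref{coefficients} has a genuine term. By Theorem \ref{resonances} this happens exactly when $a=|\lambda_\pi|^2$ for a genuine discrete series $\pi$. (If the kernel of the covering is not contained in the identity component, both conditions say that $\Xi_a\ne0$.)

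Let $\Pi$ be genuine, realized on a Hilbert space. For $v\in\Uv$ and a vector $w$ of that space, $u\mapsto\Pi(f_{u,v})w$ is a continuous $\widetilde G$-map from $\Ss$ to $\Pi$. These maps are not all zero, and they vanish on $N_\Pi$. So $A_\Pi$ vanishes on $N_\Pi$. Its kernel is closed and $\widetilde G\widetilde G'$-invariant. Thus $\Ss/\ker A_\Pi$ is a non-zero quotient of $\Ss/N_\Pi$, and so has the form $\Pi\otimes\Pi^\dagger$. Proposition \ref{transfer} gives the direct sum.
\end{proof}

So the Capelli operator has resonances unless $G$ is $\Og_{p,q}$ with $pq$ odd, $\Og_n(\C)$ with $n\ge2$, or $\Sp_{2n}(\C)$. For the pair $(\Sp_{2n}(\R),\Og_{p,q})$ with $p,q\ge2n$, in the standard coordinates on $E$, they are
\[
x=\lambda_1^2+\dots+\lambda_n^2,\qquad\lambda_1>\dots>\lambda_n>0,\quad\lambda_j\in\tfrac{p+q}2+\ZZ .
\]
For $n=1$ and $p=q$ these are the non-zero resonances $z=-i\lambda_1$ of \cite{BPP22}; the one at $z=0$ is accounted for by Remark \ref{halfpoles}. We do not determine the full composition series of $\Pi^\dagger$.

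\appendix
\section{Construction of the involution}\label{appendix}

We prove Proposition \ref{involution} by defining $\DD$ on functions. The distributions $\partial\Theta(\Psi,\xi,\nu)$ are locally integrable functions, analytic on the regular set. So any linear relation among them holds pointwise there.

Let $L$ be one of the groups $G$, $MA$, $M$. Write a regular element of $L$ as $g=e\exp X$, with $e$ elliptic and $X\in\gl^e$ hyperbolic. For real $s\ne0$ the element $g_s=e\exp sX$ is regular, with the same centralizer $\gl^g$ in $\gl$. Let $d(g)$ be the dimension of the split part of this Cartan subalgebra, and set
\[
\epsilon_L(g)=(-1)^{\frac12\dim(\gl^e/\gl^g)+d(g)} .
\]
Let $\Theta$ be a function on the regular set. Suppose that, for each $g$, the function $s\mapsto\Theta(g_s)$ agrees for $s<0$ with a meromorphic function $F_g$ on $\C$ that has no pole at $1$. We then define
\begin{equation}\label{defD}
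\DD^L\Theta(g)=\epsilon_L(g)\,F_g(1),\qquad\DD=\DD^G .
\end{equation}
This operation is linear in $\Theta$.

\begin{lem}\label{discrete}
$\DD^M\Theta^M(\Psi,\xi)=\Theta^M(-\Psi,\xi)$.
\end{lem}
\begin{proof}
We recall Harish-Chandra's formula \cite{HC65b,HC75}; see also \cite{HS75}. The function $\Theta^M(\Psi,\xi)$ vanishes at $e\exp X$ unless $e$ is conjugate to an element of $T$. Let $e\in T$ and $\gz=\mathfrak m^e$, and let $\pi_\gz$ be the product of the positive roots of $\gt$ in $\gz$. For regular $\lambda\in i\gt^*$ there is a unique tempered invariant eigendistribution $\tau_\lambda$ on $\gz$ whose restriction to $\gt$ is the average of $e^\lambda/\pi_\gz$ over the real Weyl group. At a regular hyperbolic element $X\in\gz$,
\[
\tau_\lambda(X)=\sum_Yc(\Psi(\lambda),X,Y)\,\frac{e^{\lambda(Y)}}{\pi_\gz(Y)},
\]
where $Y$ runs over the elements of $i\gt$ conjugate to $X$ under $\operatorname{Int}(\gz_\C)$. The constants depend on $\lambda$ only through $\Psi(\lambda)$. In terms of them,
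\begin{equation}\label{descent}
\Theta^M(\Psi,\xi)(e\exp X)=\sum_{u\in W(M,T)}\sum_Yc(u\Psi,X,Y)\,\varphi_\xi\big(u^{-1}(e\exp Y)\big),
\end{equation}
where the last factor is extended meromorphically to $Y\in\gt_\C$. For $\Psi=\Psi_\xi$ this is the formula for the discrete series. For other $\xi$ it is the formula for the coherent continuation.

The uniqueness of $\tau_\lambda$ gives $\tau_{s\lambda}(X)=s^{\deg\pi_\gz}\tau_\lambda(sX)$ for real $s\ne0$. Comparing the exponentials as functions of $\lambda$, we find $c(\Psi,sX,sY)=c(-\Psi,X,Y)$ for $s<0$. So \eqref{descent} yields
\[
F_g(s)=\sum_u\sum_Yc(-u\Psi,X,Y)\,\varphi_\xi\big(u^{-1}(e\exp sY)\big),
\]
and $F_g(1)=\Theta^M(-\Psi,\xi)(g)$.

It remains to see that $\epsilon_M(g)=1$. After a conjugation we may assume that $X\in\mathfrak p$. Since $\vartheta$ is trivial on the Cartan subalgebra $\gt$, it is inner on $\gz_\C$. So it acts on the Cartan subalgebra $\mathfrak m^g$ of $\gz$ by an element of the Weyl group. That element sends the regular hyperbolic vector $X$ to $-X$, hence has length $\frac12\dim(\gz/\mathfrak m^g)$. Its determinant is $(-1)^{d(g)}$.
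\end{proof}

\begin{proof}[Proof of Proposition \ref{involution}]
Let $L=MA$ and let $\gn$ be the nilradical of a parabolic subalgebra with Levi factor $\gl$. The function $\partial\Theta(\Psi,\xi,\nu)$ is induced from $\Phi_\Psi=\Theta^M(\Psi,\xi)\otimes\partial e^\nu$. The second factor is entire in $\log a$, $a\in A$, and $\epsilon_L=(-1)^{\dim A}\epsilon_M$. So Lemma \ref{discrete} gives $\DD^L\Phi_\Psi=(-1)^{\dim A}\Phi_{-\Psi}$. It therefore suffices to show that \eqref{defD} commutes with induction.

The function induced from $\Phi$ takes at $g$ the value
\[
\sum_{\substack{y\in G/L\\y^{-1}gy\in L}}\frac{\Phi(y^{-1}gy)}{\delta(y^{-1}gy)},\qquad
\delta(l)=|\det\Ad(l)_\gn|^{-1/2}\,|\det(1-\Ad(l))_\gn| .
\]
The condition on $y$ means that $\Ad(y)\ga\subseteq\g^g$, so it is the same for all $g_s$, $s\ne0$. We may thus treat one term and assume that $g\in L$. The entire function $s\mapsto\det(1-\Ad(g_s))_\gn$ is real on $\R$. Its only possible real zero is $s=0$, of order $\dim\gn^e$. Hence the continuation of $\delta(g_s)$ from $s<0$ takes the value $(-1)^{\dim\gn^e}\delta(g)$ at $s=1$. Since $\dim\g^e=\dim\gl^e+2\dim\gn^e$, this sign is $\epsilon_G(g)\epsilon_L(g)$, as required.

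This proves the formula of the proposition. Together with \eqref{expansion}, it shows that $\DD$ preserves $\Ec$ and that $\DD^2=1$.
\end{proof}

\end{document}
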